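\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsthm,amsfonts,amsmath}
\biboptions{sort&compress}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\D}{\mathbb{D}}

\begin{document}

\begin{frontmatter}

\title{Exact values of Kolmogorov widths of classes of Poisson integrals in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the Kolmogorov widths $d_{2n-1}$ and $d_{2n}$ in the space $C$ of the classes $C_{\beta,\infty}^q$ of convolutions with the Poisson kernel $\sum_{k\geq1}q^k\cos(kt-\beta\pi/2)$ for all $q\in(0,1)$, $\beta\in\mathbb{R}$ and $n\in\mathbb{N}$. Previously they were known only for small $q$, or for $n$ beyond a threshold depending on $q$. In the same range we find the widths of the classes $C_{\beta,p}^q$, $1\leq p\leq\infty$, in the space $L$. In all cases trigonometric polynomials of order $n-1$ form an optimal subspace. The lower bounds come from an inequality for finite Blaschke products and do not require Kushpel's condition $C_{y,2n}$, which can fail. The method also gives the widths of the Weyl--Nagy classes $W^r_{\beta,\infty}$ in $C$ and $W^r_{\beta,1}$ in $L$ for all real $r\geq1$ and $\beta$.
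\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $L_p$, $1\leq p\leq\infty$, be the Lebesgue spaces of real $2\pi$-periodic functions, with the usual norms $\|\cdot\|_p$ taken over a period, and let $C$ be the space of continuous $2\pi$-periodic functions with the uniform norm $\|\cdot\|_C$. We write $L=L_1$ and define $p'$ by $1/p+1/p'=1$.

Fix a kernel $\Psi_\beta\in L_2$ with the Fourier series
\begin{equation}\label{Psi}
\sum_{k=1}^{\infty}\psi(k)\cos\left(kt-\frac{\beta\pi}{2}\right),\qquad \psi(k)>0,\quad\beta\in\mathbb{R}.
\end{equation}
The class $C_{\beta,p}^{\psi}$ (see \cite{Stepanets}) consists of the functions
\begin{equation*}
f(x)=A+(\Psi_\beta\ast\varphi)(x)=A+\frac1\pi\int_{-\pi}^{\pi}\Psi_\beta(x-t)\varphi(t)\,dt,
\end{equation*}
where $A\in\mathbb{R}$, $\|\varphi\|_p\leq1$ and $\varphi\perp1$. The choice $\psi(k)=q^k$, $q\in(0,1)$, gives the Poisson kernel $P_{q,\beta}$ and the class of Poisson integrals $C_{\beta,p}^q$. The choice $\psi(k)=k^{-r}$ gives the Weyl--Nagy kernel $D_{r,\beta}$ and the class $W^r_{\beta,p}$.

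For a class $\mathfrak{N}$ in $X=C$ or $X=L$ put
\begin{equation*}
E_n(\mathfrak{N})_X=\sup_{f\in\mathfrak{N}}\inf_{g\in\mathcal{T}_{2n-1}}\|f-g\|_X,\qquad
d_m(\mathfrak{N},X)=\inf_{F_m}\sup_{f\in\mathfrak{N}}\inf_{g\in F_m}\|f-g\|_X.
\end{equation*}
Here $\mathcal{T}_{2n-1}$ is the space of trigonometric polynomials of order at most $n-1$, and $F_m$ runs over the $m$-dimensional subspaces of $X$. The number $d_m(\mathfrak{N},X)$ is the Kolmogorov width; its general theory can be found in \cite{Korneichuk,Pinkus,Tikhomirov}. Clearly,
\begin{equation}\label{chain}
d_{2n}(\mathfrak{N},X)\leq d_{2n-1}(\mathfrak{N},X)\leq E_n(\mathfrak{N})_X.
\end{equation}

Let $\varphi_n(t)=\sgn\sin nt$. By results of Krein \cite{Krein} and Nikol'skii \cite{Nikolskii} for integer $\beta$, and of Bushanskii \cite{Bushanskii} and Shevaldin \cite{Shevaldin92} in general,
\begin{equation}\label{En}
E_n(C_{\beta,\infty}^q)_C=E_n(C_{\beta,1}^q)_L=\|P_{q,\beta}\ast\varphi_n\|_C
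\end{equation}
for all $q\in(0,1)$, $\beta\in\mathbb{R}$ and $n\in\mathbb{N}$. The question whether polynomials are optimal is thus the question whether
\begin{equation}\label{problem}
d_{2n}(C_{\beta,\infty}^q,C)\geq\|P_{q,\beta}\ast\varphi_n\|_C,\qquad
d_{2n-1}(C_{\beta,1}^q,L)\geq\|P_{q,\beta}\ast\varphi_n\|_C.
\end{equation}
Convolution with $P_{q,\beta}$ can increase the number of sign changes \cite{Kushpel88,SB2}, so Pinkus's theory of cyclic variation diminishing kernels \cite{Pinkus} does not answer it. To our knowledge, \eqref{problem} has been proved in the following cases:
\begin{itemize}
\item for all $n$ if $q\leq1/7$ and $\beta\in\mathbb{Z}$ (Kushpel \cite{Kushpel88,Kushpel89});
\item for all $n$ if $q\leq0.2$ and $\beta\in\mathbb{Z}$, or if $q\leq0.196881$ and $\beta\in\mathbb{R}$ (Shevaldin \cite{Shevaldin92});
\item for all $q$, even $\beta$ and sufficiently large $n$ (Nguyen Thi Thieu Hoa \cite{Nguyen});
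\item for all $q$ and $\beta$ if $n\geq n_q$, with an explicit $n_q$ (Serdyuk and Bodenchuk \cite{SB1}). In \cite{SB2} the same authors lowered $n_q$ to a number $n_q^*$. For $q=1/2$ one has $n_q=969$ and $n_q^*=963$, and both thresholds grow faster than any power of $1/(1-q)$ as $q\to1$.
\end{itemize}

These results rest on Kushpel's condition $C_{y,2n}$, where $y$ is a maximum point of $|\Psi_\beta\ast\varphi_n|$. Consider the functions $A+\Psi_\beta\ast g$, where $g\perp1$ takes a constant value $g_k$ on each interval $(k\pi/n,(k+1)\pi/n)$. The condition requires that exactly one of them take the values $\delta_{0,k}$ at the points $y+k\pi/n$, $k=0,\dots,2n-1$, and that for this function the numbers $(-1)^kg_k$ be all nonnegative or all nonpositive.

In this paper we prove \eqref{problem} with no restriction on $q$, $\beta$ or $n$. The condition $C_{y,2n}$ cannot give this (see the remark after Theorem~3). We start instead from the classical consequence of Borsuk's theorem stated below.

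Let $\Gamma_n$ be the set of $2\pi$-periodic step functions $h\perp1$ that take only the values $\pm1$ and have at most $2n$ sign changes on a period. Put
\begin{equation*}
e(f)_s=\inf_{A\in\mathbb{R}}\|f-A\|_s,\qquad 1\leq s\leq\infty .
\end{equation*}

\textbf{Theorem 1.}
\textit{For every kernel $\Psi_\beta\in L_2$ of the form \eqref{Psi}, every $n\in\mathbb{N}$ and $1\leq p\leq\infty$,}
\begin{equation*}
d_{2n}(C_{\beta,\infty}^\psi,C)\geq\inf_{h\in\Gamma_n}e(\Psi_\beta\ast h)_\infty,\qquad
d_{2n}(C_{\beta,p}^\psi,L)\geq\inf_{h\in\Gamma_n}e(\Psi_\beta\ast h)_{p'}.
\end{equation*}

The argument is standard (see \cite{HobbyRice,Korneichuk,Pinkus,Tikhomirov}). We recall it to show that no sign condition on the kernel is involved.

\textbf{Proof.}
Let $\xi\in\mathbb{R}^{2n+1}$ and $\sum|\xi_j|=2\pi$. Divide $[0,2\pi)$ into consecutive intervals of lengths $|\xi_j|$, and let $h_\xi=\sgn\xi_j$ on the $j$th interval. The map $\xi\mapsto h_\xi$ is odd, and it is continuous both into $L_2$ and into $L_\infty$ with the weak$^*$ topology. The number of sign changes on a period is even, so $h_\xi\in\Gamma_n$ whenever $h_\xi\perp1$. By Borsuk's theorem, every odd continuous map of this $2n$-dimensional sphere into $\mathbb{R}^{2n}$ has a zero.

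A subspace $F_{2n}$ from which the class has finite deviation must contain the constants. Let $g_0=1,g_1,\dots,g_{2n-1}$ be a basis of such a subspace.

In the case of $C$, fix $\varepsilon>0$, and let $\sum c_j(\xi)g_j$ be the best approximation to $\Psi_\beta\ast h_\xi$ in the strictly convex norm $\|\cdot\|_C+\varepsilon\|\cdot\|_2$. The functions $c_j$ are odd and continuous. A zero of the map $\xi\mapsto(\int h_\xi,c_1(\xi),\dots,c_{2n-1}(\xi))$ gives an $h\in\Gamma_n$ for which this best approximation is a constant. Hence
\begin{equation*}
(1+\varepsilon\sqrt{2\pi})\inf_{g\in F_{2n}}\|\Psi_\beta\ast h-g\|_C\geq e(\Psi_\beta\ast h)_\infty .
\end{equation*}
Since $\varepsilon$ is arbitrary, the first estimate follows.

In the case of $L$, a zero of the map $\xi\mapsto(\int h_\xi g_j)_{j=0}^{2n-1}$ gives an $h\in\Gamma_n$ orthogonal to $F_{2n}$. With $\check h(t)=h(-t)$, we have
\begin{equation}\label{adjoint}
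\int_{-\pi}^{\pi}(\Psi_\beta\ast\varphi)(x)h(x)\,dx=\int_{-\pi}^{\pi}\varphi(t)(\Psi_\beta\ast\check h)(-t)\,dt .
\end{equation}
The left-hand side does not exceed the distance in $L$ from $\Psi_\beta\ast\varphi$ to $F_{2n}$. By duality, the supremum of the right-hand side over $\|\varphi\|_p\leq1$, $\varphi\perp1$, equals $e(\Psi_\beta\ast\check h)_{p'}$. Since $\check h\in\Gamma_n$, the second estimate follows. \qed

\medskip
We shall compute the infima in Theorem~1 by passing from step functions to finite Blaschke products. The use of Blaschke products for widths of classes of analytic functions is due to Fisher and Micchelli \cite{FM}. Osipenko \cite{Osipenko} combined them with the conformal map of a disc onto a strip to treat bounded harmonic functions. The step that makes these ideas work for the classes $C^q_{\beta,p}$ is Lemma~2 below, a reverse form of Littlewood's subordination inequality.

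\section{Main results}

The main result of the paper is the following pair of lower bounds.

\textbf{Theorem 2.}
\textit{Let $q\in(0,1)$, $\beta\in\mathbb{R}$ and $1\leq p\leq\infty$. Then for every $n\in\mathbb{N}$}
\begin{equation*}
d_{2n}(C_{\beta,\infty}^q,C)\geq\|P_{q,\beta}\ast\varphi_n\|_C,\qquad
d_{2n}(C_{\beta,p}^q,L)\geq\|P_{q,\beta}\ast\varphi_n\|_{p'}.
\end{equation*}

\textbf{Proof.}
By Theorem~1 it is enough to show that
\begin{equation}\label{key}
\|P_{q,\beta}\ast h-A\|_s\geq\|P_{q,\beta}\ast\varphi_n\|_s,\qquad h\in\Gamma_n,\ A\in\mathbb{R},\ 1\leq s\leq\infty .
\end{equation}

From now on $\alpha=\beta\pi/2$, and $\D$ is the open unit disc. The function
\begin{equation*}
T(w)=\frac12\ln\frac{1+w}{1-w}=\sum_{\nu=0}^\infty\frac{w^{2\nu+1}}{2\nu+1}
\end{equation*}
maps $\D$ conformally onto the strip $|\im\zeta|<\pi/4$. For $\|\varphi\|_\infty\leq1$, $\varphi\perp1$, put
\begin{equation}\label{ak}
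a_k=\frac i4\int_{-\pi}^{\pi}\varphi(t)e^{-ikt}\,dt,\qquad k\in\mathbb{N}.
\end{equation}
Then $\frac4\pi\im\sum a_kz^k$ is the harmonic extension of $\varphi$ to $\D$. It vanishes at the origin, so its modulus is less than $1$ in $\D$. Therefore
\begin{equation}\label{omega}
\sum_{k=1}^\infty a_kz^k=T(\omega_\varphi(z))
\end{equation}
for an analytic function $\omega_\varphi:\D\to\D$ with $\omega_\varphi(0)=0$. For any kernel \eqref{Psi},
\begin{equation}\label{conv}
(\Psi_\beta\ast\varphi)(x)=\frac4\pi\im\left(e^{-i\alpha}\sum_{k=1}^\infty\psi(k)a_ke^{ikx}\right).
\end{equation}
In particular,
\begin{equation}\label{repr}
(P_{q,\beta}\ast\varphi)(x)=U(\omega_\varphi(qe^{ix})),\qquad U(w)=\frac4\pi\im\left(e^{-i\alpha}T(w)\right),
\end{equation}
where $U$ is harmonic in $\D$.

A Blaschke product of degree $l$ is a function $c\prod_{j=1}^l(z-z_j)/(1-\bar z_jz)$ with $|c|=1$ and $z_j\in\D$. Equivalently, it is a rational function of degree $l$ that has no poles in $\overline{\D}$ and has modulus $1$ on the unit circle.

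\medskip
\textbf{Lemma 1.}
\textit{If $h\in\Gamma_n$, then $\omega_h$ is a Blaschke product of degree $l$ with $1\leq l\leq n$. Moreover, $\omega_{\varphi_n}(z)=z^n$.}

\textbf{Proof.}
Let $(t_j,t_j')$, $j=1,\dots,l$, be the maximal intervals, modulo $2\pi$, on which $h=1$. Then $1\leq l\leq n$, and \eqref{ak} gives $a_k=\frac1{2k}\sum_j(e^{-ikt_j}-e^{-ikt_j'})$. By \eqref{omega},
\begin{equation}\label{product}
\frac{1+\omega_h(z)}{1-\omega_h(z)}=e^{2T(\omega_h(z))}=\prod_{j=1}^l\frac{1-ze^{-it_j'}}{1-ze^{-it_j}}.
\end{equation}
Thus $\omega_h$ is a rational function of degree $l$, bounded in $\D$. If $z\to e^{it}$, where $t$ is a continuity point of $h$, then the argument $2\im T(\omega_h(z))$ of \eqref{product} tends to $\pi h(t)/2=\pm\pi/2$. Hence $|\omega_h|=1$ on the unit circle. For $h=\varphi_n$ the product in \eqref{product} equals $(1+z^n)/(1-z^n)$. \qed

\medskip
Let $B$ be a Blaschke product of degree $l$ with $B(0)=0$, and let $\zeta\in\D$. Then $(B-\zeta)/(1-\bar\zeta B)$ is again a Blaschke product of degree $l$, so
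\begin{equation}\label{Frostman}
\frac{B(z)-\zeta}{1-\bar\zeta B(z)}=c\prod_{j=1}^l\frac{z-z_j}{1-\bar z_jz},\qquad |c|=1,
\end{equation}
where $z_j=z_j(\zeta)$ are the roots of $B(z)=\zeta$, counted with multiplicity. Putting $z=0$, we get the classical identity
\begin{equation}\label{roots}
\prod_{j=1}^l|z_j(\zeta)|=|\zeta|.
\end{equation}
In particular, if $l\leq n$, then $B$ maps the disc $|z|\leq q$ onto a set containing the disc $|w|\leq q^n$. Together with \eqref{repr} and the maximum principle, this already gives \eqref{key} for $s=\infty$. The next lemma covers all $s$.

\medskip
\textbf{Lemma 2.}
\textit{Let $B$ be a Blaschke product of degree $l\leq n$ with $B(0)=0$, and let $q\in(0,1)$. Then for every continuous subharmonic function $u$ in $\D$}
\begin{equation}\label{reverse}
\frac1{2\pi}\int_{-\pi}^{\pi}u(B(qe^{ix}))\,dx\geq\frac1{2\pi}\int_{-\pi}^{\pi}u(q^ne^{inx})\,dx .
\end{equation}

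\textbf{Proof.}
By the Schwarz lemma, only the values $u(w)$ with $|w|\leq q$ occur in \eqref{reverse}. Fix $\rho\in(q,1)$. By the Riesz decomposition theorem, in the disc $|w|<\rho$ the function $u$ is the sum of a harmonic function and a potential $\int\ln|w-\zeta|\,d\mu(\zeta)$, where $\mu$ is a finite positive measure on this disc. For a harmonic function both sides of \eqref{reverse} equal its value at the origin. By Fubini's theorem, it remains to consider $u(w)=\ln|w-\zeta|$ with $\zeta\in\D$.

On the circle $|z|=q$, the functions $\ln|1-\bar\zeta B(z)|$ and $\ln|1-\bar z_jz|$ have mean value $0$, and $\ln|z-z_j|$ has mean value $\ln\max\{q,|z_j|\}$. Hence \eqref{Frostman} and \eqref{roots} give
\begin{align*}
\frac1{2\pi}\int_{-\pi}^{\pi}\ln|B(qe^{ix})-\zeta|\,dx&=\ln\prod_{j=1}^l\max\{q,|z_j|\}\geq\ln\max\{q^l,|\zeta|\}\\
&\geq\ln\max\{q^n,|\zeta|\}=\frac1{2\pi}\int_{-\pi}^{\pi}\ln|q^ne^{inx}-\zeta|\,dx .
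\end{align*}
This is \eqref{reverse}. \qed

\medskip
We return to \eqref{key}. Write
\begin{equation*}
\Phi(x)=(P_{q,\beta}\ast\varphi_n)(x)=U(q^ne^{inx}).
\end{equation*}
For $1\leq s<\infty$ the function $u=|U-A|^s$ is subharmonic. So \eqref{repr} and Lemmas~1 and~2 give $\|P_{q,\beta}\ast h-A\|_s\geq\|\Phi-A\|_s$. Since $\Phi(x+\pi/n)=-\Phi(x)$, we also have
\begin{equation*}
2\|\Phi-A\|_s=\|\Phi-A\|_s+\|\Phi+A\|_s\geq2\|\Phi\|_s .
\end{equation*}
This proves \eqref{key} for finite $s$, and the case $s=\infty$ follows in the limit. The proof of Theorem~2 is complete. \qed

\medskip
Both bounds of Theorem~2 are attained by trigonometric polynomials.

\medskip
\textbf{Theorem 3.}
\textit{Let $q\in(0,1)$, $\beta\in\mathbb{R}$, $n\in\mathbb{N}$ and $1\leq p\leq\infty$. Then}
\begin{align}
d_{2n}(C_{\beta,\infty}^q,C)&=d_{2n-1}(C_{\beta,\infty}^q,C)=E_n(C_{\beta,\infty}^q)_C=\|P_{q,\beta}\ast\varphi_n\|_C,\label{exactC}\\
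d_{2n}(C_{\beta,p}^q,L)&=d_{2n-1}(C_{\beta,p}^q,L)=E_n(C_{\beta,p}^q)_L=\|P_{q,\beta}\ast\varphi_n\|_{p'}.\label{exactL}
\end{align}
\textit{With $\alpha=\beta\pi/2$ and $R=\sqrt{1-2q^{2n}\cos\beta\pi+q^{4n}}$, the common value in \eqref{exactC}, and in \eqref{exactL} for $p=1$, is}
\begin{equation}\label{closed}
\frac{2\cos\alpha}{\pi}\arctan\frac{2q^n\cos\alpha}{R}+\frac{\sin\alpha}{\pi}\ln\frac{R+2q^n\sin\alpha}{R-2q^n\sin\alpha}.
\end{equation}
\textit{In particular, it equals $\frac4\pi\arctan q^n$ for even $\beta$ and $\frac2\pi\ln\frac{1+q^n}{1-q^n}$ for odd $\beta$.}

\textbf{Proof.}
Equalities \eqref{exactC} follow from \eqref{chain}, \eqref{En} and Theorem~2. For \eqref{exactL} we need the bound $E_n(C_{\beta,p}^q)_L\leq\|\Phi\|_{p'}$. Identity \eqref{adjoint} holds for every bounded $h$. Hence, by duality and H\"older's inequality,
\begin{equation*}
E_n(C_{\beta,p}^q)_L\leq\sup\{\|P_{q,\beta}\ast g\|_{p'}:\ \|g\|_\infty\leq1,\ g\perp\mathcal{T}_{2n-1}\}.
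\end{equation*}
For such $g$, the function $\omega_g$ vanishes at the origin to order at least $n$, by \eqref{ak} and \eqref{omega}. Therefore $|\omega_g(z)|\leq|z|^n$.

We now apply Littlewood's subordination argument \cite[Ch.~1]{Duren}. For $1\leq s<\infty$, let $u$ be the harmonic function in $|w|<q^n$ with boundary values $|U|^s$. It majorizes $|U|^s$ in the closed disc, so
\begin{equation*}
\|P_{q,\beta}\ast g\|_s^s\leq\int_{-\pi}^{\pi}u(\omega_g(qe^{ix}))\,dx=2\pi u(0)=\|\Phi\|_s^s .
\end{equation*}
The case $s=\infty$ follows in the limit, and \eqref{exactL} is proved.

It remains to compute $\|\Phi\|_C=\max_\theta|U(\rho e^{i\theta})|$, where $\rho=q^n$. We have
\begin{equation*}
U(\rho e^{i\theta})=\frac{2\cos\alpha}{\pi}\arctan\frac{2\rho\sin\theta}{1-\rho^2}+\frac{\sin\alpha}{\pi}\ln\frac{1+\rho^2-2\rho\cos\theta}{1+\rho^2+2\rho\cos\theta}.
\end{equation*}
The derivative in $\theta$ is a positive multiple of $(1-\rho^2)\cos\alpha\cos\theta+(1+\rho^2)\sin\alpha\sin\theta$. It vanishes exactly when
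\begin{equation*}
(\cos\theta,\sin\theta)=\pm R^{-1}\left(-(1+\rho^2)\sin\alpha,\ (1-\rho^2)\cos\alpha\right).
\end{equation*}
Substituting these values gives \eqref{closed}. \qed

\medskip
\textbf{Remark.}
Let $\beta=0$ and $n\geq2$. Then the condition $C_{y,2n}$ fails for all $q$ sufficiently close to $1$. Indeed, here $y=\pi/(2n)$, so the interpolation points are the midpoints of the intervals on which $g$ is constant. The function $A+P_{q,0}\ast g$ is the harmonic extension of $A+g$, restricted to $|z|=q$. Hence the linear map sending the vector $(A+g_k)$ to the vector of values at these points tends to the identity as $q\to1$. For the interpolating function this gives $A+g_k\to\delta_{0,k}$, and $A\to1/(2n)$ because $\sum g_k=0$. So $g_1$ and $g_2$ are both negative for $q$ near $1$.

\medskip
The Weyl--Nagy kernels are averages of the kernels $P_{q,\beta}$ over $q$, and identity \eqref{roots} can be applied to them too. Dzyadyk \cite{Dzyadyk} proved (see also \cite{Serdyuk26,Stepanets}) that for all $r>0$, $\beta\in\mathbb{R}$ and $n\in\mathbb{N}$
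\begin{equation}\label{Dz}
E_n(W_{\beta,\infty}^r)_C=E_n(W_{\beta,1}^r)_L=\|D_{r,\beta}\ast\varphi_n\|_C .
\end{equation}
For $r=\beta\in\mathbb{N}$ the widths of these classes are classical \cite{Korneichuk,Pinkus,Tikhomirov}. Lower bounds for classes with a bounded fractional derivative were obtained by Shevaldin \cite{Shevaldin93a,Shevaldin93b}, and we claim no novelty for parameters covered by those papers. The next theorem treats all $r\geq1$ and all $\beta$ at once. This includes the Weyl classes ($\beta=r$) and the conjugate classes ($\beta=r+1$).

\medskip
\textbf{Theorem 4.}
\textit{Let $r\geq1$, $\beta\in\mathbb{R}$, $n\in\mathbb{N}$ and $m\in\{2n-1,2n\}$. Then}
\begin{equation*}
d_m(W_{\beta,\infty}^r,C)=d_m(W_{\beta,1}^r,L)=\|D_{r,\beta}\ast\varphi_n\|_C=\frac4{\pi n^r}\max_{\tau}|M(\tau)|,
\end{equation*}
\textit{where}
\begin{equation*}
M(\tau)=\sum_{\nu=0}^\infty\frac{\sin((2\nu+1)\tau-\beta\pi/2)}{(2\nu+1)^{r+1}}.
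\end{equation*}

\textbf{Proof.}
The last equality follows from \eqref{conv}. By \eqref{chain}, \eqref{Dz} and Theorem~1, it suffices to prove that
\begin{equation}\label{keyW}
e(f)_\infty\geq\frac4{\pi n^r}\max_\tau|M(\tau)|,\qquad f=D_{r,\beta}\ast h,\quad h\in\Gamma_n .
\end{equation}
The coefficients $a_k$ of $h$ are $O(1/k)$, so both sides are continuous in $r\geq1$. We may therefore assume that $r>1$.

The function $|M|$ has period $\pi$, so it has a maximum point $\tau\in[-\pi/2,\pi/2]$. Replacing $(\beta,h,\tau)$ by $(-\beta,\check h,-\tau)$ if necessary, we assume that $\tau\in[0,\pi/2]$. The equation $M'(\tau)=0$ means that $\re(e^{-i\alpha}Z)=0$, where
\begin{equation*}
Z=\sum_{\nu=0}^\infty\frac{e^{i(2\nu+1)\tau}}{(2\nu+1)^r}
=\frac1{\Gamma(r)}\int_0^1\frac{(1-t^2)e^{i\tau}+2it^2\sin\tau}{|1-t^2e^{2i\tau}|^2}\,\ln^{r-1}\frac1t\,dt .
\end{equation*}
The integral shows that
\begin{equation}\label{Z}
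Z=c_1e^{i\tau}+ic_2,\qquad c_1>0,\quad c_2\geq0 .
\end{equation}
Consequently $Z\neq0$ and $e^{-i\alpha}=\pm i\bar Z/|Z|$.

Let $B=\omega_h$, a Blaschke product of degree $l\leq n$. Let $e^{ix_j}$ and $e^{iy_j}$, $j=1,\dots,l$, be the roots of $B=e^{i\tau}$ and of $B=-e^{i\tau}$, respectively. They are the poles and the zeros of the rational function $(1+e^{-i\tau}B)/(1-e^{-i\tau}B)$, which equals $1$ at the origin. Hence, as in \eqref{product},
\begin{equation*}
T(e^{-i\tau}B(z))=\sum_{k=1}^\infty b_kz^k,\qquad b_k=\frac1{2k}\sum_{j=1}^l(e^{-ikx_j}-e^{-iky_j}).
\end{equation*}
Put $\Lambda=\sum_{k\geq1}k^{1-r}a_k\bar b_k$. By \eqref{conv},
\begin{equation}\label{test}
2n\,e(f)_\infty\geq\left|\sum_{j=1}^l(f(x_j)-f(y_j))\right|=\frac8\pi|\im(e^{-i\alpha}\Lambda)|=\frac{8}{\pi|Z|}|\re(\bar Z\Lambda)| .
\end{equation}
Let $\Lambda_0$ be the value of $\Lambda$ for $B(z)=z^n$. Then
\begin{equation*}
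\Lambda_0=n^{1-r}\sum_{\nu=0}^\infty\frac{e^{i(2\nu+1)\tau}}{(2\nu+1)^{r+1}},\qquad
\frac{|\re(\bar Z\Lambda_0)|}{|Z|}=n^{1-r}|M(\tau)| .
\end{equation*}
So \eqref{keyW} will follow from \eqref{test} once we prove that
\begin{equation}\label{goal}
\re(\bar Z\Lambda)\geq\re(\bar Z\Lambda_0)\geq0 .
\end{equation}

To do this we write $\Lambda$ as an integral with respect to the area measure $dS$. Parseval's identity on the circles $|z|=\rho$, applied to the derivatives of $T(B)$ and $T(e^{-i\tau}B)$, gives
\begin{equation*}
\frac{\pi\Gamma(r+1)}{2^r}\,\Lambda=\int_{\D}\frac{e^{i\tau}|B'|^2}{(1-B^2)(1-e^{2i\tau}\bar B^2)}\,\ln^r\frac1{|z|}\,dS(z).
\end{equation*}
The integral converges absolutely by the Cauchy--Schwarz inequality, since $a_k,b_k=O(1/k)$.

We substitute $v=e^{-i\tau}B^2(z)$, which is a Blaschke product of degree $2l$ vanishing at the origin. For $0<|v|<1$, let $z_1,\dots,z_{2l}$ be the preimages of $v$. Put $\lambda_j(v)=\ln(1/|z_j|)$ for $j\leq2l$ and $\lambda_j(v)=0$ for $2l<j\leq2n$. By \eqref{roots},
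\begin{equation}\label{mean}
\frac1{2n}\sum_{j=1}^{2n}\lambda_j(v)=\lambda(v),\qquad\text{where }\ \lambda(v)=\frac1{2n}\ln\frac1{|v|}.
\end{equation}
For $B(z)=z^n$ all the $\lambda_j$ equal $\lambda$. The Jacobian of the substitution is $4|v||B'|^2$, so with a constant $\gamma_r>0$ we obtain
\begin{equation}\label{area}
\Lambda_0=\gamma_r\int_{\D}KG_0\,\frac{dS(v)}{|v|},\qquad
\Lambda-\Lambda_0=\gamma_r\int_{\D}KG_1\,\frac{dS(v)}{|v|},
\end{equation}
where
\begin{equation*}
K(v)=\frac{e^{i\tau}}{(1-e^{i\tau}v)(1-e^{i\tau}\bar v)},\qquad
G_0=2n\lambda^r,\qquad G_1=\sum_{j=1}^{2n}\lambda_j^r-2n\lambda^r .
\end{equation*}
The functions $G_0$ and $G_1$ are continuous for $0<|v|<1$. By \eqref{mean} and convexity, they lie between $0$ and $\ln^r(1/|v|)$.

The function $\re(\bar ZK)$ may be negative near the unit circle. The following inequality of Harnack type shows that $G_0$ and $G_1$ cannot concentrate there.

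\medskip
\textbf{Lemma 3.}
\textit{Let $G=G_0$ or $G=G_1$, and let $0<\rho<|v_0|<1$. Then}
\begin{equation}\label{Harnack}
\frac1{2\pi}\int_{-\pi}^{\pi}G(\rho e^{i\theta})\,d\theta\geq\frac{|v_0|-\rho}{|v_0|+\rho}\,G(v_0).
\end{equation}

\textbf{Proof.}
For $G_0$ this is clear, since $G_0$ is a decreasing function of $|v|$. For $G_1$ it suffices to find a continuous subharmonic function $V\geq0$ in $0<|v|<1$ such that
\begin{equation}\label{V}
V(v_0)=G_1(v_0),\qquad V\leq G_1\ \text{ on }|v|=\rho,\qquad \lim_{|v|\to1}V(v)=0 .
\end{equation}
Indeed, $V$ extended by zero is subharmonic and bounded in $|v|>\rho$. It is therefore majorized by its Poisson integral for this domain, whose kernel at $v_0$ is at most $(|v_0|+\rho)/(|v_0|-\rho)$.

Away from the finitely many critical values of $e^{-i\tau}B^2$, the $\lambda_j$ can locally be numbered so that they are harmonic. It is enough to check subharmonicity there, because finite sets are removable for continuous subharmonic functions.

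Let $1<r\leq2$. By \eqref{mean}, the Cauchy--Schwarz inequality and the concavity of $t^{2-r}$,
\begin{equation*}
(2n)^2|\nabla\lambda|^2\leq\sum_{j=1}^{2l}\lambda_j^{2-r}\sum_{j=1}^{2l}\lambda_j^{r-2}|\nabla\lambda_j|^2\leq2n\lambda^{2-r}\sum_{j=1}^{2l}\lambda_j^{r-2}|\nabla\lambda_j|^2 .
\end{equation*}
Hence
\begin{equation*}
\Delta G_1=r(r-1)\left(\sum_{j=1}^{2l}\lambda_j^{r-2}|\nabla\lambda_j|^2-2n\lambda^{r-2}|\nabla\lambda|^2\right)\geq0,
\end{equation*}
and we can take $V=G_1$.

Let $r>2$. Write $x_+=\max\{x,0\}$, and for $t>0$ put
\begin{equation*}
g(t,v)=\sum_{j=1}^{2n}\bigl(t+\lambda_j(v)-\lambda(v)\bigr)_+^r-2nt^r .
\end{equation*}
Since $x_+^r$ is convex, $g$ is subharmonic in $v$, and $g\geq0$ by \eqref{mean}. Also, $g(t,v)\to0$ as $|v|\to1$. Since $x_+^{r-1}$ is convex too, \eqref{mean} gives $\partial g/\partial t\geq0$. Finally, $G_1(v)=g(\lambda(v),v)$, and $\lambda(v)>\lambda(v_0)$ on $|v|=\rho$. Thus $V(v)=g(\lambda(v_0),v)$ satisfies \eqref{V}. \qed

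\medskip
\textbf{Lemma 4.}
\textit{Let $\tau\in[0,\pi/2]$ and $\kappa=\re(e^{-i\tau}K)$. Then for $G=G_0$ and for $G=G_1$}
\begin{equation*}
\int_{\D}\kappa G\,\frac{dS(v)}{|v|}\geq0 .
\end{equation*}

\textbf{Proof.}
For $\tau=0$ we have $\kappa=|1-v|^{-2}>0$, so let $\tau>0$. Put
\begin{equation*}
H=\sup_{2/3\leq|v|<1}G(v),\qquad \Omega=\{v\in\D:\ \kappa(v)<0\}.
\end{equation*}
We show that the integral over the disc $|v|<1/2$ outweighs the integral over $\Omega$.

Let $|v|=\rho\leq1/2$. The numbers $(1-e^{i\tau}v)^{-1}$ and $(1-e^{i\tau}\bar v)^{-1}$ have the form $(1+\rho u_j)/(1-\rho^2)$ with $|u_j|=1$, $j=1,2$. The number $\eta=\re(u_1+u_2)$ satisfies $\eta\geq-2$ and $\eta^2\leq|u_1+\bar u_2|^2=2+2\re(u_1u_2)$. Therefore
\begin{equation*}
(1-\rho^2)^2\kappa=1+\rho\eta+\rho^2\re(u_1u_2)\geq\frac{(1+\rho\eta)^2+1}{2}-\rho^2\geq(1-\rho)^2,
\end{equation*}
that is, $\kappa\geq(1+\rho)^{-2}$. By \eqref{Harnack},
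\begin{align}
\int_{|v|<1/2}\kappa G\,\frac{dS}{|v|}&\geq2\pi H\int_0^{1/2}\frac{(2-3\rho)\,d\rho}{(2+3\rho)(1+\rho)^2}\nonumber\\
&=2\pi H\left(12\ln\frac76-\frac53\right)\geq1.15\,H .\label{plus}
\end{align}

Next we locate $\Omega$. For $|v|=\rho<1$, the sign of $\kappa$ is that of
\begin{equation*}
1-2\cos\tau\re v+\rho^2\cos2\tau\geq\bigl(1-\rho(\cos\tau+\sin\tau)\bigr)\bigl(1-\rho(\cos\tau-\sin\tau)\bigr).
\end{equation*}
The last factor is positive. Hence
\begin{equation}\label{location}
\frac1{|v|}<\cos\tau+\sin\tau\leq\min\left\{\frac32,\,1+\sin\tau\right\},\qquad v\in\Omega .
\end{equation}

To integrate $\kappa$ over $\Omega$ we use the conformal map
\begin{equation*}
\zeta=x+iy=\ln\frac{1-e^{-i\tau}v}{1-e^{i\tau}v},\qquad \zeta(0)=0,
\end{equation*}
of $\D$ onto the strip $-\tau<y<\pi-\tau$. With $Q=|1-e^{i\tau}v|\,|1-e^{-i\tau}v|$, we have
\begin{equation*}
\kappa=\frac{\cos y}{Q},\qquad|\zeta'(v)|=\frac{2\sin\tau}{Q},\qquad e^{\zeta+2i\tau}-1=\frac{e^{2i\tau}-1}{1-e^{i\tau}v}.
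\end{equation*}
The last identity gives
\begin{equation*}
\frac{4\sin^2\tau}{Q}=e^{-x}|e^{\zeta+2i\tau}-1|^2=2(\cosh x-\cos(y+2\tau)),
\end{equation*}
and so
\begin{equation*}
\kappa\,dS=\frac{\cos y\,dx\,dy}{2(\cosh x-\cos(y+2\tau))}.
\end{equation*}
The set $\Omega$ corresponds to $y=\pi-t$ with $\tau<t<\pi/2$. For these $t$ we have $|t-2\tau|\leq t$, whence $-\cos(y+2\tau)=\cos(t-2\tau)\geq\cos t$. We use the formulas
\begin{equation*}
\int_{-\infty}^{\infty}\frac{dx}{\cosh x+\cos t}=\frac{2t}{\sin t},\qquad\int_0^{\pi/2}t\cot t\,dt=\frac\pi2\ln2,
\end{equation*}
and the inequality $t\cot t\geq\cos t$ on $(0,\tau)$. They give
\begin{equation*}
\int_\Omega|\kappa|\,dS\leq\int_\tau^{\pi/2}t\cot t\,dt\leq\frac\pi2\ln2-\sin\tau .
\end{equation*}
Together with \eqref{location}, this yields
\begin{align}
\int_\Omega|\kappa|G\,\frac{dS}{|v|}&\leq H(1+\sin\tau)\left(\frac\pi2\ln2-\sin\tau\right)\nonumber\\
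&\leq\frac H4\left(1+\frac\pi2\ln2\right)^2\leq1.1\,H .\label{minus}
\end{align}
Since $\kappa G\geq0$ outside $\Omega$, the lemma follows from \eqref{plus} and \eqref{minus}. \qed

\medskip
We can now prove \eqref{goal}. The imaginary part of $1/K=e^{-i\tau}-2\re v+e^{i\tau}|v|^2$ is $-(1-|v|^2)\sin\tau\leq0$, so $\im K\geq0$. By \eqref{Z},
\begin{equation*}
\re(\bar ZK)=c_1\kappa+c_2\im K\geq c_1\kappa .
\end{equation*}
Thus \eqref{area} and Lemma~4 give $\re(\bar Z\Lambda_0)\geq0$ and $\re(\bar Z(\Lambda-\Lambda_0))\geq0$. This is \eqref{goal}, and the proof of Theorem~4 is complete. \qed

\medskip
Theorem~3 contains the values of the Kolmogorov widths of classes of Poisson integrals found in \cite{Kushpel88,Kushpel89,Nguyen,SB1,SB2,Shevaldin92} and removes all restrictions on $q$, $\beta$ and $n$ made there. It also gives the even-dimensional widths in $L$ and the widths of the classes with $p>1$. The proof of Theorem~4 does not cover the range $0<r<1$.

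\begin{thebibliography}{00}

\bibitem{Bushanskii}
A.V. Bushanskii, On the best harmonic approximation in the mean of some functions, in: Investigations in the Theory of Approximation of Functions and Their Applications, Institute of Mathematics, Kiev, 1978, pp.~29--37 (in Russian).

\bibitem{Duren}
P.L. Duren, Theory of $H^p$ Spaces, Academic Press, New York, 1970.

\bibitem{Dzyadyk}
V.K. Dzyadyk, On best approximation in classes of periodic functions defined by integrals of a linear combination of absolutely monotonic kernels, Mat. Zametki 16 (5) (1974) 691--701 (in Russian).

\bibitem{FM}
S.D. Fisher, C.A. Micchelli, The $n$-width of sets of analytic functions, Duke Math. J. 47 (1980) 789--801.

\bibitem{HobbyRice}
C.R. Hobby, J.R. Rice, A moment problem in $L_1$ approximation, Proc. Amer. Math. Soc. 16 (1965) 665--670.

\bibitem{Korneichuk}
N.P. Korneichuk, Exact Constants in Approximation Theory, Nauka, Moscow, 1987 (in Russian).

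\bibitem{Krein}
M.G. Krein, On the theory of the best approximation of periodic functions, Dokl. Akad. Nauk SSSR 18 (4--5) (1938) 245--249 (in Russian).

\bibitem{Kushpel88}
A.K. Kushpel', Sharp estimates for the widths of convolution classes, Izv. Akad. Nauk SSSR Ser. Mat. 52 (6) (1988) 1305--1322 (in Russian).

\bibitem{Kushpel89}
A.K. Kushpel', Estimates of the diameters of convolution classes in the spaces $C$ and $L$, Ukr. Mat. Zh. 41 (8) (1989) 1070--1076 (in Russian).

\bibitem{Nguyen}
Nguyen Thi Thieu Hoa, Extremal Problems on Some Classes of Smooth Periodic Functions, Doctoral thesis, MIAN, Moscow, 1994 (in Russian).

\bibitem{Nikolskii}
S.M. Nikol'skii, Approximation of functions by trigonometric polynomials in the mean, Izv. Akad. Nauk SSSR Ser. Mat. 10 (1946) 207--256 (in Russian).

\bibitem{Osipenko}
K.Yu. Osipenko, Exact values of $n$-widths and optimal quadratures on classes of bounded analytic and harmonic functions, J. Approx. Theory 82 (1995) 156--175.

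\bibitem{Pinkus}
A. Pinkus, $n$-Widths in Approximation Theory, Springer-Verlag, Berlin, 1985.

\bibitem{Serdyuk26}
A.S. Serdyuk, Best approximations of classes of convolutions generated by linear combinations of analytic kernels with synchronized phase shifts, arXiv:2612.06362 (2026).

\bibitem{SB1}
A.S. Serdyuk, V.V. Bodenchuk, Exact values of Kolmogorov widths of classes of Poisson integrals, J. Approx. Theory 173 (2013) 89--109; arXiv:1212.3364.

\bibitem{SB2}
A.S. Serdyuk, V.V. Bodenchuk, Lower bounds for Kolmogorov widths of classes of Poisson integrals, Transactions of Institute of Mathematics, NAS of Ukraine 10 (1) (2013) 204--221 (in Ukrainian); arXiv:1304.0650.

\bibitem{Shevaldin92}
V.T. Shevaldin, Widths of classes of convolutions with Poisson kernel, Mat. Zametki 51 (6) (1992) 126--136 (in Russian).

\bibitem{Shevaldin93a}
V.T. Shevaldin, Lower bounds for the widths of classes of periodic functions with a bounded fractional derivative, Mat. Zametki 53 (2) (1993) 145--151 (in Russian).

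\bibitem{Shevaldin93b}
V.T. Shevaldin, Interpolating periodic splines and widths of classes of functions with a bounded noninteger derivative, Dokl. Akad. Nauk 328 (3) (1993) 296--298 (in Russian).

\bibitem{Stepanets}
A.I. Stepanets, Methods of Approximation Theory, VSP, Leiden, 2005.

\bibitem{Tikhomirov}
V.M. Tikhomirov, Some Problems in Approximation Theory, Izd. MGU, Moscow, 1976 (in Russian).

\end{thebibliography}

\end{document}
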